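\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}{\operatorname{av}}

\title[Monotonicity in the multiplicity]
{Monotonicity in the multiplicity for Dunkl kernels and spherical integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Bessel function $J_k(x,\lambda)$ of a finite reflection group with
multiplicity function $k\geq 0$ is the Laplace transform of a probability
measure on the convex hull of the orbit of $x$. We show that this measure
decreases in the convex order when $k$ is multiplied by a real number
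$s\geq 1$, and that
$J_k(x/s,\lambda)^s\leq J_{sk}(x,\lambda)\leq J_k(x,\lambda)$
for all real $x$ and $\lambda$. The results hold for all finite reflection
groups, whether or not a positive Sonine formula is available. For
multiplicity functions which are not proportional the convex order can
fail, but the Dunkl kernel still decreases as a positive semidefinite kernel.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Dunkl's theory \cite{D1,D2,O} attaches to a finite reflection group $W$ and a
multiplicity function $k\geq 0$ a kernel $E_k(x,\lambda)$ and its
$W$-average, the Bessel function $J_k(x,\lambda)$. For special $k$ the latter
is a spherical function of a Cartan motion group. For the symmetric group and
$k=\frac12,1,2$ it is the Harish-Chandra--Itzykson--Zuber integral over the
orthogonal, unitary and symplectic group. R\"osler \cite{R} proved that
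$E_k(x,\cdot)$, and hence $J_k(x,\cdot)$, is the Laplace transform of a
probability measure.

The present paper is concerned with the way these objects depend on $k$. In
rank one $J_k$ is a normalized modified Bessel function. It decreases in $k$,
and Sonine's integral explains why: for $k'>k$ it writes $J_{k'}(x,\cdot)$ as
an average of the $J_k(z,\cdot)$ with $|z|\leq |x|$. It was long conjectured
that the operator intertwining the Dunkl operators for $k$ with those for
$k'\geq k$ is positive for every $W$. This would give a Sonine formula, and
with it monotonicity in $k$, in all ranks. R\"osler and Voit \cite{RV}
disproved the conjecture in type $B$. Type $A$ is obstructed as well.
Anshelevich and Huang \cite{AH} observe that the connection coefficients
between two families of Jack symmetric functions can only all be nonnegative
when the ratio of the parameters is an integer, and they conjecture that this
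condition is sufficient.

This leaves the question whether the inequalities predicted by the positivity
conjecture are nevertheless true. We answer it affirmatively for every finite
reflection group and every pair of proportional multiplicity functions. This
covers all pairs $k\leq k'$ if $W$ has one conjugacy class of reflections,
that is, in types $A$, $D$, $E$, $H$ and for the odd dihedral groups. In
Theorem \ref{main} we show that the representing measure of $J_k(x,\cdot)$
decreases in the convex order along each ray $\{sk\}_{s>0}$. In Theorem
\ref{reverse} we prove an inequality in the opposite direction. Together they
give
\begin{equation}\label{sandwich}
J_k(x/s,\lambda)^s\leq J_{sk}(x,\lambda)\leq J_k(x,\lambda)\qquad (s\geq 1)
\end{equation}
for real $x$ and $\lambda$, with no constants depending on the rank.
Proportionality cannot be dropped from the statement on the convex order
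(Proposition \ref{counter}). What remains true for arbitrary $k\leq k'$ is
Proposition \ref{CM}.

Our starting point is the passage from the scalar spectral problem to a first
order system of Knizhnik-Zamolodchikov (KZ) type with values in functions on
$W$. It goes back to Matsuo \cite{Mat} and Cherednik \cite{C} in the
trigonometric theory, and to Opdam \cite{O} and de Jeu \cite{dJ} in the
rational one. Along a ray this system is the Feynman-Kac equation of a random
walk on $W$, and multiplying $k$ by $s$ speeds up the walk. The convex order
then follows from the self-decomposability of the exponential distribution.
The reverse inequality follows from an entropy identity, modeled on the one
by which Liu, Lou, Peng and Zhou \cite{LLPZ} showed that the principal
eigenvalue of a time-periodic parabolic operator is monotone in the frequency.

The closest earlier result known to us is the decrease of Dirichlet means in
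the convex order as the total mass grows, see Letac and Piccioni \cite{LP}. It
contains the case of Theorem \ref{main}{\bf (ii)} in which $W=S_n$ and $x$ is
a multiple of a coordinate vector. We do not prove any case of the conjecture
of \cite{AH}, and the pointwise inequality $J_{k'}\leq J_k$ for
non-proportional $k\leq k'$ is not settled here.

\medskip
\noindent{\bf Conventions}\\
Root systems are finite and reduced. They need not be crystallographic or
irreducible, and they need not span the ambient space. Multiplicity functions
are nonnegative. The arguments $x$ and $\lambda$ are always real.

\section{Dunkl kernels and random walks}
In this section we recall the Dunkl kernel and realize its representing
measure as the law of an exponential average of a random walk.

\subsection{Dunkl operators and Bessel functions}
Let $R$ be a root system in a Euclidean space $(V,\langle\cdot,\cdot\rangle)$,
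with positive roots $R_+$, reflections $s_\alpha$ and reflection group $W$.
A multiplicity function is a $W$-invariant map $k:R\rightarrow\R_{\geq 0}$.
The Dunkl operators are
\[
(T_\xi g)(y)=(\partial_\xi g)(y)+\sum_{\alpha\in R_+}k_\alpha
\langle\alpha,\xi\rangle\frac{g(y)-g(s_\alpha y)}{\langle\alpha,y\rangle},
\qquad \xi\in V.
\]
We use the following result of Dunkl \cite{D2} and Opdam \cite{O}. For
$\lambda\in V$ there is a unique entire function $E_k(\cdot,\lambda)$ on the
complexification of $V$ satisfying
\begin{equation}\label{eig}
T_\xi E_k(\cdot,\lambda)=\langle\xi,\lambda\rangle E_k(\cdot,\lambda)
\quad (\xi\in V),\qquad E_k(0,\lambda)=1.
\end{equation}
The Bessel function is
\[
J_k(x,\lambda):=\frac{1}{|W|}\sum_{w\in W}E_k(wx,\lambda).
\]

\subsection{The radial KZ equation}
For a function $\phi$ on $W$ set $\av(\phi):=|W|^{-1}\sum_w\phi(w)$ and
\[
(L_k\phi)(w):=\sum_{\alpha\in R_+}k_\alpha\bigl(\phi(w)-\phi(s_\alpha w)\bigr).
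\]
The operator $L_k$ is symmetric and positive semidefinite for the scalar
product $\av(\phi\psi)$. It kills constants, and $L_{sk}=sL_k$. Given
$x,\lambda\in V$ we write
\[
f(w):=\langle wx,\lambda\rangle,\qquad w\in W,
\]
and we use the same letter for the operator of multiplication by $f$.

\begin{lem}\label{KZ}
The functions $\Phi_r(w):=E_k(rwx,\lambda)$ \textup{(}$r\in\R$\textup{)}
satisfy
\begin{equation}\label{radial}
r\partial_r\Phi_r=rf\Phi_r-L_k\Phi_r.
\end{equation}
Furthermore, $\Phi_r=\sum_{m\geq 0}r^m\phi_m$ with
\begin{equation}\label{rec}
\phi_0=1,\qquad \phi_m=(m+L_k)^{-1}(f\phi_{m-1})\quad (m\geq 1).
\end{equation}
\end{lem}
\begin{proof}
Write $g=E_k(\cdot,\lambda)$. Evaluating \eqref{eig} with $\xi=y$ at a regular
point $y$ gives
\[
(\partial_yg)(y)+\sum_{\alpha\in R_+}k_\alpha\bigl(g(y)-g(s_\alpha y)\bigr)
=\langle y,\lambda\rangle g(y).
\]
By continuity this holds for all $y\in V$, and $y=rwx$ gives \eqref{radial}.
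Comparing powers of $r$ yields \eqref{rec}.
\end{proof}

\subsection{The representing measures}
Let $(w_t)_{t\geq 0}$ be the right continuous Markov chain on $W$ which jumps
from $w$ to $s_\alpha w$ at rate $k_\alpha$ ($\alpha\in R_+$). We call it the
$k$-walk. Its transition semigroup is $e^{-tL_k}$. We write $\E_w$ for the
expectation when $w_0=w$, and $\E$ when $w_0$ is uniformly distributed. In the
latter case the walk is stationary.

\begin{defi}
For $x\in V$ set
\[
Z:=\int_0^\infty e^{-t}\,w_tx\,dt.
\]
We denote by $\sigma_x^k$ the law of $Z$ when $w_0$ is uniformly distributed.
For a continuous function $h$ on $V$ we set $(\mathcal V_kh)(x):=\E_e\,h(Z)$,
with $e\in W$ the identity element.
\end{defi}

Note that $Z$ lies in the convex hull of $Wx$. The jumps are left
multiplications, so right multiplication by $w$ turns the walk started at $e$
into the walk started at $w$. Hence $(\mathcal V_kh)(wx)=\E_w\,h(Z)$.

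\begin{prop}\label{FK}
For $w\in W$ and $x,\lambda\in V$,
\[
E_k(wx,\lambda)=\E_w\,e^{\langle Z,\lambda\rangle},\qquad
J_k(x,\lambda)=\int_V e^{\langle y,\lambda\rangle}\,d\sigma_x^k(y).
\]
\end{prop}
\begin{proof}
We have
\[
\frac{\langle Z,\lambda\rangle^m}{m!}=
\int_{0<t_1<\cdots<t_m}\ \prod_{j=1}^m e^{-t_j}f(w_{t_j})\,dt_1\cdots dt_m.
\]
Put $u_j=t_j-t_{j-1}$ with $t_0=0$, so that $\sum_jt_j=\sum_j(m-j+1)u_j$.
By the Markov property, the expectation of $\prod_jf(w_{t_j})$ under $\E_w$ is
$\bigl(e^{-u_1L_k}fe^{-u_2L_k}f\cdots e^{-u_mL_k}f\bigr)(w)$. Integrating over
the $u_j$ gives
\[
\E_w\frac{\langle Z,\lambda\rangle^m}{m!}=
\bigl((m+L_k)^{-1}f\cdots(2+L_k)^{-1}f(1+L_k)^{-1}f\bigr)(w)=\phi_m(w).
\]
Since $Z$ is bounded we may sum over $m$, and Lemma \ref{KZ} gives the first
formula. The second follows by averaging over $w$.
\end{proof}

\begin{rema}
By uniqueness of Laplace transforms, the law of $Z$ under $\E_e$ is R\"osler's
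\cite{R} representing measure, and $\mathcal V_k$ is Dunkl's intertwining
operator. The recursion \eqref{rec} is a form of known recursions for that
operator, see \cite{D2,MY}. In the trigonometric theory McSwiggen and Sahi
\cite{MS} construct the representing measures as limits of measures given by
folded alcove walks. Exponentially weighted occupation measures of Markov
chains are studied in \cite{DLS}.
\end{rema}

\section{The convex order}

\subsection{Exponential averages}
For $s\geq 1$ define a probability measure on $[0,\infty)$ by
\[
\nu_s(du):=\frac1s\,\delta_0(du)+
\Bigl(1-\frac1s\Bigr)\frac{e^{-u/s}}{s}\,du.
\]
The following lemma expresses the self-decomposability of the exponential
distribution.

\begin{lem}\label{shift}
Let $p:[0,\infty)\rightarrow V$ be bounded and measurable, and let $s\geq 1$.
Then
\[
\int_0^\infty e^{-t}p(st)\,dt=
\int_{[0,\infty)}\Bigl(\int_0^\infty e^{-t}p(u+t)\,dt\Bigr)\nu_s(du).
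\]
\end{lem}
\begin{proof}
The left hand side is the integral of $p(t)$ against the density
$s^{-1}e^{-t/s}$. The right hand side is its integral against
\[
\frac{e^{-t}}{s}+\frac1s\Bigl(1-\frac1s\Bigr)\int_0^te^{-u/s}e^{-(t-u)}\,du
=\frac{e^{-t}}{s}+\frac{e^{-t/s}-e^{-t}}{s},
\]
which is the same density.
\end{proof}

We will also need the operator
\begin{equation}\label{Ms}
M_s:=\int_{[0,\infty)}e^{-uL_k}\,\nu_s(du)=(1+L_k)(1+sL_k)^{-1}.
\end{equation}
Its matrix $\bigl(M_s(w,v)\bigr)_{w,v\in W}$ is doubly stochastic, since this
is true for each $e^{-uL_k}$.

\subsection{Monotonicity along rays}

\begin{thm}\label{main}
Let $s\geq 1$ and $x\in V$, and let $h:V\rightarrow\R$ be convex.\\
{\bf (i)} For all $w\in W$,
\[
(\mathcal V_{sk}h)(wx)\leq\sum_{v\in W}M_s(w,v)\,(\mathcal V_kh)(vx).
\]
{\bf (ii)} We have $\int h\,d\sigma_x^{sk}\leq\int h\,d\sigma_x^k$. In other
words, $\sigma_x^{sk}$ is smaller than $\sigma_x^k$ in the convex order.\\
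{\bf (iii)} For all $\lambda\in V$ we have
$J_{sk}(x,\lambda)\leq J_k(x,\lambda)$. The inequality is strict if $s>1$ and
$k_\alpha\langle\alpha,wx\rangle\langle\alpha,\lambda\rangle\not=0$ for some
$\alpha\in R$ and $w\in W$.
\end{thm}
\begin{proof}
Let $(w_t)$ be the $k$-walk. Then $(w_{st})$ is the $sk$-walk. Set
\[
Z_s:=\int_0^\infty e^{-t}w_{st}x\,dt,\qquad
Z^{(u)}:=\int_0^\infty e^{-t}w_{u+t}x\,dt.
\]
By Lemma \ref{shift} we have $Z_s=\int Z^{(u)}\nu_s(du)$ for every path.
Jensen's inequality thus gives
\begin{equation}\label{Jensen}
h(Z_s)\leq\int h(Z^{(u)})\,\nu_s(du).
\end{equation}
{\bf (i)} Put $\psi(v)=(\mathcal V_kh)(vx)$. The Markov property at time $u$
gives $\E_w\,h(Z^{(u)})=(e^{-uL_k}\psi)(w)$, while
$\E_w\,h(Z_s)=(\mathcal V_{sk}h)(wx)$. Now apply $\E_w$ to \eqref{Jensen} and
use \eqref{Ms}.\\
{\bf (ii)} Average {\bf (i)} over $w$, using that $M_s$ is doubly stochastic.\\
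{\bf (iii)} The inequality is {\bf (ii)} for
$h=e^{\langle\cdot,\lambda\rangle}$. Suppose that $s>1$ and that equality
holds. Then \eqref{Jensen} is almost surely an equality for the stationary
walk. The exponential function is strictly convex and $\nu_s$ has full
support, so the continuous function $z(u)=\langle Z^{(u)},\lambda\rangle$ is
almost surely constant. Since $z'(u)=z(u)-f(w_u)$ away from the jump times,
$u\mapsto f(w_u)$ is almost surely constant. If $k_\alpha>0$, then for each
$w\in W$ the walk jumps from $w$ to $s_\alpha w$ with positive probability.
Hence
\[
0=f(w)-f(s_\alpha w)=
2\langle\alpha,wx\rangle\langle\alpha,\lambda\rangle/\langle\alpha,\alpha\rangle
\]
for all such $\alpha$ and all $w$.
\end{proof}

Part {\bf (i)} also controls the nonsymmetric kernel.

\begin{cor}
Let $s\geq 1$ and let $g$ be an increasing convex function on $(0,\infty)$.
Then
\[
\sum_{w\in W}g\bigl(E_{sk}(wx,\lambda)\bigr)\leq
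\sum_{w\in W}g\bigl(E_k(wx,\lambda)\bigr).
\]
Furthermore, $\max_wE_{sk}(wx,\lambda)\leq\max_wE_k(wx,\lambda)$.
\end{cor}
\begin{proof}
By Theorem \ref{main}{\bf (i)},
$E_{sk}(wx,\lambda)\leq\sum_vM_s(w,v)E_k(vx,\lambda)$. This gives the second
claim. For the first, apply $g$, use its convexity, and sum over $w$.
\end{proof}

\begin{rema}\label{Sonine}
The convex order is what a positive Sonine formula would imply. Suppose that
$J_{k'}(x,\cdot)=\int J_k(z,\cdot)\,m(dz)$ for a compactly supported
probability measure $m$. Then $\sigma_x^{k'}=\int\sigma_z^k\,m(dz)$. The walk
stays at $e$ on any given bounded time interval with positive probability, so
$z$ lies in the support of $\sigma_z^k$. It follows that $m$ is carried by the
convex hull of $Wx$. For convex $h$ the function
$z\mapsto\int h\,d\sigma_z^k$ is $W$-invariant, and it is convex because $Z$
depends linearly on $z$. On the convex hull of $Wx$ it is therefore maximal at
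$x$, whence $\int h\,d\sigma_x^{k'}\leq\int h\,d\sigma_x^k$.
\end{rema}

\subsection{Multiplicity functions which are not proportional}
Let $R=\{\pm e_1,\pm e_2,\pm e_1\pm e_2\}$ be of type $B_2$. Write
$k=(k_1,k_2)$, with $k_1$ the value on the short roots.

\begin{prop}\label{counter}
Let $x=(1,1)$ and $h(y)=\max(|y_1|,|y_2|)$. For every $k_2>0$ there exist
$0<k_1<k_1'$ such that
\[
\int h\,d\sigma_x^{(k_1',k_2)}>\int h\,d\sigma_x^{(k_1,k_2)}.
\]
\end{prop}
\begin{proof}
Write $F(k_1)=\int h\,d\sigma_x^{(k_1,k_2)}$. The measures are supported in a
fixed compact set, and their moments are continuous in $k_1\geq 0$ by
\eqref{rec}. Hence $F$ is continuous, and it suffices to show that
$F(k_1)>F(0)$ for small $k_1>0$.

The orbit of $x$ is $\{\pm1\}^2$. At each of its points one long reflection
acts trivially and the other acts as $-1$. Since $h$ is invariant under sign
changes, we may start the walk at $e$ and take
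$w_tx=(\eta_t\epsilon_t^1,\eta_t\epsilon_t^2)$. Here
$\eta,\epsilon^1,\epsilon^2$ are independent processes which start at $1$ and
change sign at rates $k_2,k_1,k_1$, respectively. Let $Z_1,Z_2$ be the
coordinates of $Z$ and set
\[
Y=\int_0^\infty e^{-t}\eta_t\,dt,\qquad A_i=|Z_i|-|Y|.
\]
Then $F(k_1)-F(0)=\E_e\max(A_1,A_2)$, and
\[
\max(A_1,A_2)\geq\max(A_1,0)-\min(|A_1|,|A_2|).
\]
If $\tau_i$ is the first jump time of $\epsilon^i$, then
$|A_i|\leq 2e^{-\tau_i}$. Consequently
\[
\E_e\min(|A_1|,|A_2|)\leq 2\,\E_e\,e^{-\max(\tau_1,\tau_2)}
=\frac{4k_1^2}{(1+k_1)(1+2k_1)}\leq 4k_1^2.
\]
Let $I=[\log 2,\log\frac52]$. Consider the event that each of $\eta$ and
$\epsilon^1$ jumps exactly once in $[0,\log 20]$, and that both jumps occur in
$I$. It has probability $k_1k_2|I|^2\,20^{-k_1-k_2}$. For the measure
$e^{-t}dt$, the interval $I$ has mass $\frac1{10}$ and $[\log 20,\infty)$ has
mass $\frac1{20}$. On this event we thus have $0\leq Y\leq\frac3{10}$ and
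$Z_1\geq\frac7{10}$, so $A_1\geq\frac25$. We conclude that
\[
F(k_1)-F(0)\geq\tfrac25\,k_1k_2|I|^2\,20^{-k_1-k_2}-4k_1^2,
\]
which is positive for small $k_1>0$.
\end{proof}

In view of Remark \ref{Sonine}, the proposition strengthens an instance of the
nonexistence result of R\"osler and Voit \cite{RV}.

\section{The reverse inequality}
Throughout this section we fix $k$, $x$ and $\lambda$. We study
\[
J(s):=J_{sk}(sx,\lambda),\qquad s>0.
\]

\subsection{The adjoint equation}
Set $H_r:=f-r^{-1}L_k$ for $0<r\leq 1$. It is a symmetric matrix with
nonnegative off-diagonal entries. Let
$\Phi_r(w):=E_{sk}(rswx,\lambda)$, which is positive by Proposition \ref{FK}.
Lemma \ref{KZ}, applied to $sk$ and $sx$, gives
\[
\partial_r\Phi_r=sH_r\Phi_r,\qquad \Phi_r=\sum_{m\geq 0}r^m\phi_m,\qquad
\phi_0=1,\quad \phi_m=s(m+sL_k)^{-1}(f\phi_{m-1}).
\]
For complex $s$ with positive real part, $(m+sL_k)^{-1}$ has norm at most
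$1/m$. Hence the series is jointly analytic in $r$ and $s$. In particular
$\Phi_r=1+O(r)$ and $\partial_s\Phi_r=O(r)$ as $r\downarrow 0$, and
$H_r\Phi_r=s^{-1}\partial_r\Phi_r$ is bounded on $(0,1]$.

Let $\Psi_r$ ($0<r\leq 1$) be the solution of the adjoint equation
\[
\partial_r\Psi_r=-sH_r\Psi_r,\qquad \Psi_1=1.
\]
In the variable $1-r$ this is a linear system with nonnegative off-diagonal
coefficients, so it preserves pointwise inequalities. With $C=\max_w|f(w)|$,
comparison with the constant functions $e^{\pm sC(1-r)}$ on $W$ gives
\begin{equation}\label{Psibound}
e^{-sC}\leq\Psi_r\leq e^{sC}.
\end{equation}

\begin{lem}\label{adjoint}
For $0<r\leq 1$ we have $\av(\Psi_r\Phi_r)=J(s)$. Furthermore,
\[
J'(s)=\int_0^1\av(\Psi_rH_r\Phi_r)\,dr.
\]
\end{lem}
\begin{proof}
Since $H_r$ is symmetric, $\av(\Psi_r\Phi_r)$ does not depend on $r$. At $r=1$
it equals $\av(\Phi_1)=J(s)$. Next,
$\partial_r\partial_s\Phi_r=H_r\Phi_r+sH_r\partial_s\Phi_r$, hence
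\[
\partial_r\av(\Psi_r\,\partial_s\Phi_r)=\av(\Psi_rH_r\Phi_r).
\]
The function $\av(\Psi_r\,\partial_s\Phi_r)$ equals $J'(s)$ at $r=1$, and by
\eqref{Psibound} it tends to $0$ as $r\downarrow 0$. Integration gives the
result.
\end{proof}

\subsection{The entropy inequality}
Set $\ell_r:=\log(\Phi_r/\Psi_r)$ and
$\mathcal H(r):=\av(\Psi_r\Phi_r\ell_r)$.

\begin{lem}\label{entropy}
{\bf (i)} $\mathcal H'(r)\leq 2s\av(\Psi_rH_r\Phi_r)$ for $0<r\leq 1$.\\
{\bf (ii)} $\mathcal H(1)\geq J(s)\log J(s)$ and
$\limsup_{r\downarrow 0}\mathcal H(r)\leq -J(s)\log J(s)$.
\end{lem}
\begin{proof}
We omit the index $r$ and denote $\partial_r$ by a dot.\\
{\bf (i)} We have
\[
\mathcal H'=\av\bigl(\Psi\dot\Phi-\Phi\dot\Psi\bigr)+
\av\bigl((\Psi\dot\Phi+\Phi\dot\Psi)\ell\bigr).
\]
The first term equals $2s\av(\Psi H\Phi)$. In the second term the potential
$f$ cancels:
\[
(\Psi\dot\Phi+\Phi\dot\Psi)(w)=\frac sr\sum_{\alpha\in R_+}k_\alpha
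\Psi(w)\Psi(s_\alpha w)\bigl(e^{\ell(s_\alpha w)}-e^{\ell(w)}\bigr).
\]
Symmetrizing under $w\mapsto s_\alpha w$, the second term becomes
\[
-\frac{s}{2r|W|}\sum_{w\in W}\sum_{\alpha\in R_+}k_\alpha
\Psi(w)\Psi(s_\alpha w)\bigl(e^{\ell(w)}-e^{\ell(s_\alpha w)}\bigr)
\bigl(\ell(w)-\ell(s_\alpha w)\bigr),
\]
which is nonpositive.\\
{\bf (ii)} We use the convexity of $u\log u$. At $r=1$ it gives
$\mathcal H(1)=\av(\Phi\log\Phi)\geq J(s)\log J(s)$. For general $r$, Jensen's
inequality with weights proportional to $\Phi$ and Lemma \ref{adjoint} give
\[
\av(\Phi\Psi\log\Psi)\geq J(s)\log\bigl(J(s)/\av(\Phi)\bigr).
\]
As $r\downarrow 0$ we have $\av(\Phi)\rightarrow 1$, and
$\av(\Psi\Phi\log\Phi)\rightarrow 0$ by \eqref{Psibound}. This proves the
second claim.
\end{proof}

\begin{thm}\label{reverse}
The function $s\mapsto s^{-1}\log J_{sk}(sx,\lambda)$ is nondecreasing on
$(0,\infty)$. In particular,
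\[
J_k(x/s,\lambda)^s\leq J_{sk}(x,\lambda)\qquad (s\geq 1).
\]
\end{thm}
\begin{proof}
Integrate Lemma \ref{entropy}{\bf (i)} over $[\varepsilon,1]$ and let
$\varepsilon\downarrow 0$. By Lemma \ref{adjoint} and Lemma
\ref{entropy}{\bf (ii)} we obtain $2sJ'(s)\geq 2J(s)\log J(s)$. Hence
\[
\frac{d}{ds}\,\frac{\log J(s)}{s}=\frac{sJ'(s)-J(s)\log J(s)}{s^2J(s)}\geq 0.
\]
For the last statement compare the values at $1$ and at $s$, and replace $x$
by $x/s$.
\end{proof}

Together with Theorem \ref{main}{\bf (iii)} this completes the proof of
\eqref{sandwich}.

\section{Arbitrary directions and an application}

\subsection{Complete monotonicity as a kernel}
Let $R_1,\ldots,R_p$ be the $W$-orbits in $R$, and identify $k$ with its
vector of values $(k_1,\ldots,k_p)$. We write $k\leq k'$ for the
coordinatewise order.

\begin{prop}\label{CM}
{\bf (i)} If $k\leq k'$, then $E_k-E_{k'}$ and $J_k-J_{k'}$ are positive
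semidefinite kernels on $V\times V$.\\
{\bf (ii)} If all $k_i>0$, then $(-1)^{|\gamma|}\partial_k^\gamma E_k$ and
$(-1)^{|\gamma|}\partial_k^\gamma J_k$ are positive semidefinite kernels for
every multi-index $\gamma$.
\end{prop}
\begin{proof}
Fix $m$. For $1\leq j\leq m$ let $\rho_j(w)=w^{\otimes j}\otimes 1$ be the
action of $W$ on the first $j$ factors of $V^{\otimes m}$, and set
\[
C_{ij}=\sum_{\alpha\in R_i\cap R_+}\bigl(1-\rho_j(s_\alpha)\bigr).
\]
These operators are symmetric and positive semidefinite. Each $C_{ij}$ is the
image under $\rho_j$ of a central element of $\R[W]$, so it commutes with
$\rho_{j'}(W)$ for all $j'\geq j$. Hence the $C_{ij}$ commute with each other
and with the projection $\Pi=|W|^{-1}\sum_w\rho_m(w)$.

Induction on $m$ in \eqref{rec} gives
\[
\phi_m(w)=\bigl\langle B_m(k)(wx)^{\otimes m},\lambda^{\otimes m}\bigr\rangle,
\qquad B_m(k):=\prod_{j=1}^m\Bigl(j+\sum_{i=1}^pk_iC_{ij}\Bigr)^{-1}.
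\]
Thus $E_k(x,\lambda)=\sum_m\langle B_m(k)x^{\otimes m},\lambda^{\otimes m}\rangle$,
and $J_k$ is given by the same series with $B_m(k)\Pi$ in place of $B_m(k)$.
On a joint eigenspace of the $C_{ij}$ the operator $B_m(k)$ acts by a scalar
\[
\prod_{j=1}^m\Bigl(j+\sum_{i=1}^pk_i\theta_{ij}\Bigr)^{-1},
\qquad\theta_{ij}\geq 0.
\]
This is a completely monotone function of $k$, which proves both claims term
by term. Its modulus is at most $1/m!$ whenever all $k_i$ have positive real
part, which justifies termwise differentiation.
\end{proof}

In particular $J_k(x,x)$ decreases in each $k_i$ separately. We do not know
whether the same is true for $J_k(x,\lambda)$ in general. Proposition
\ref{counter} shows that it cannot be deduced from the convex order.

\subsection{An application}
Let $W=S_n$ act on $\R^n$ and write $I_\beta(a,b):=J_{\beta/2}(a,b)$ for
$\beta>0$. For $\beta=1,2,4$ it is the spherical integral
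\[
I_\beta(a,b)=\int\exp\bigl(\operatorname{Re}\operatorname{tr}
(\operatorname{diag}(a)\,u\operatorname{diag}(b)\,u^*)\bigr)\,du
\]
over $\mathrm O(n)$, $\mathrm U(n)$ and $\mathrm{Sp}(n)$ with normalized Haar
measure, see \cite[Remark 2.3]{R2}. In these cases $\sigma_a^{\beta/2}$ is the
law of the diagonal of a uniformly distributed self-adjoint matrix with
spectrum $a$. For $\beta=2$ one has the Harish-Chandra--Itzykson--Zuber formula
\[
I_2(a,b)=\prod_{j=1}^{n-1}j!\ \cdot\
\frac{\det\bigl(e^{a_ib_j}\bigr)_{i,j=1}^n}{\prod_{i<j}(a_i-a_j)(b_i-b_j)},
\]
extended by continuity to coinciding arguments.

\begin{cor}
Let $a,b\in\R^n$.\\
{\bf (i)} The measure $\sigma_a^{\beta/2}$ decreases in $\beta$ in the convex
order.\\
{\bf (ii)} If neither $a$ nor $b$ is a multiple of $(1,\ldots,1)$, then
$I_\beta(a,b)$ is strictly decreasing in $\beta$.\\
{\bf (iii)} The function $\beta^{-1}\log I_\beta(\beta a,b)$ is nondecreasing
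in $\beta$.\\
{\bf (iv)} We have
\begin{align*}
I_2(a,b)\leq I_\beta(a,b)&\leq I_2(2a/\beta,b)^{\beta/2} && (0<\beta\leq 2),\\
I_2(2a/\beta,b)^{\beta/2}\leq I_\beta(a,b)&\leq I_2(a,b) && (\beta\geq 2).
\end{align*}
\end{cor}
\begin{proof}
Parts {\bf (i)} and {\bf (ii)} follow from Theorem \ref{main}. For the
strictness, choose $i,j$ with $b_i\not=b_j$ and a permutation $w$ with
$(wa)_i\not=(wa)_j$. Part {\bf (iii)} is Theorem \ref{reverse} with
$k=\frac12$. For {\bf (iv)} apply \eqref{sandwich} with
$(k,s)=(\beta/2,2/\beta)$ if $\beta\leq 2$, and with $(k,s)=(1,\beta/2)$ if
$\beta\geq 2$.
\end{proof}

\begin{rema}
The scaling in {\bf (iii)} is the one used for the large $n$ asymptotics of
spherical integrals, see Guionnet and Zeitouni \cite{GZ} for $\beta=1,2$ and
Huang and McSwiggen \cite{HM} for generalized Bessel functions. The bounds in
{\bf (iv)} hold for each finite $n$ and all real arguments.
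\end{rema}

\begin{thebibliography}{99}
\bibitem{AH} M. Anshelevich, Y.-C. Huang, {\it Gaussian ensembles, Jack extreme
characters, and Jack positivity}, arXiv:2612.40890.
\bibitem{C} I. Cherednik, {\it Integration of quantum many-body problems by
affine Knizhnik-Zamolodchikov equations}, Adv. Math. {\bf 106} (1994), 65--95.
\bibitem{DLS} Z. Dietz, W. Lippitt, S. Sethuraman, {\it Stick-breaking
processes, clumping, and Markov chain occupation laws}, Sankhya A {\bf 85}
(2023).
\bibitem{D1} C.F. Dunkl, {\it Differential-difference operators associated to
reflection groups}, Trans. Amer. Math. Soc. {\bf 311} (1989), 167--183.
\bibitem{D2} C.F. Dunkl, {\it Integral kernels with reflection group
invariance}, Canad. J. Math. {\bf 43} (1991), 1213--1227.
\bibitem{GZ} A. Guionnet, O. Zeitouni, {\it Large deviations asymptotics for
spherical integrals}, J. Funct. Anal. {\bf 188} (2002), 461--515.
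\bibitem{HM} J. Huang, C. McSwiggen, {\it Asymptotics of generalized Bessel
functions and weight multiplicities via large deviations of radial Dunkl
processes}, arXiv:2305.04131.
\bibitem{dJ} M.F.E. de Jeu, {\it The Dunkl transform}, Invent. Math. {\bf 113}
(1993), 147--162.
\bibitem{LP} G. Letac, M. Piccioni, {\it Dirichlet curves, convex order and
Cauchy distribution}, Bernoulli {\bf 24} (2018), 1--29.
\bibitem{LLPZ} S. Liu, Y. Lou, R. Peng, M. Zhou, {\it Monotonicity of the
principal eigenvalue for a linear time-periodic parabolic operator}, Proc.
Amer. Math. Soc. {\bf 147} (2019), 5291--5302.
\bibitem{MY} M. Maslouhi, E.H. Youssfi, {\it The Dunkl intertwining operator},
J. Funct. Anal. {\bf 256} (2009), 2697--2709.
\bibitem{Mat} A. Matsuo, {\it Integrable connections related to zonal spherical
functions}, Invent. Math. {\bf 110} (1992), 95--121.
\bibitem{MS} C. McSwiggen, S. Sahi, {\it The Opdam-Cherednik kernel is the
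Laplace transform of a positive measure}, arXiv:2606.15185.
\bibitem{O} E.M. Opdam, {\it Dunkl operators, Bessel functions and the
discriminant of a finite Coxeter group}, Compositio Math. {\bf 85} (1993),
333--373.
\bibitem{R} M. R\"osler, {\it Positivity of Dunkl's intertwining operator},
Duke Math. J. {\bf 98} (1999), 445--463.
\bibitem{R2} M. R\"osler, {\it Riesz distributions and Laplace transform in the
Dunkl setting of type A}, arXiv:1905.09493.
\bibitem{RV} M. R\"osler, M. Voit, {\it Sonine formulas and intertwining
operators in Dunkl theory}, Int. Math. Res. Not. (2021).
\end{thebibliography}

\end{document}
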